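\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Decomposition without injectivity]{Wittstock's decomposition theorem
does not characterize injective $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup proved that a von Neumann algebra is injective if and only if the
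decomposable and completely bounded norms agree for all maps into it. We show
that this characterization fails for $C^*$-algebras. We construct, in ZFC, a
unital monotone complete $C^*$-algebra $B$ such that every completely bounded
map $\phi$ from any $C^*$-algebra into $B$ satisfies
$\|\phi\|_{\dec}=\|\phi\|_{\cb}$, although $B$ is not injective. In fact, no
faithful representation of $B$ is the range of a bounded projection on $B(H)$.
Under Jensen's principle $\diamondsuit$, there is a simple algebra with these
properties.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic results on completely bounded maps is the operator-valued
Jordan decomposition of Wittstock \cite{Wittstock}. It says that a self-adjoint
completely bounded map $\phi$ from a $C^*$-algebra into an injective
$C^*$-algebra is a difference $\phi_+-\phi_-$ of completely positive maps with
$\|\phi_++\phi_-\|=\|\phi\|_{\cb}$. Here a unital $C^*$-algebra $B\subset B(H)$
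is \textbf{injective} if it is the range of a projection of norm one on $B(H)$.
Haagerup \cite{Haagerup} proved the converse for von Neumann algebras, and he
did not need the norm estimate to do so. For $C^*$-algebras the estimate cannot
be omitted. Huruya \cite{Huruya84} found a non-injective commutative
$C^*$-algebra into which every bounded map decomposes, and he then showed that
decomposition together with a norm condition does characterize injectivity among
commutative $C^*$-algebras \cite{Huruya85}. These results leave the following
question, which to our knowledge has remained open. If a $C^*$-algebra satisfies
the conclusion of Wittstock's theorem, norm estimate included, must it be
injective?

We will show that the answer is no, even for monotone complete $C^*$-algebras
(Theorem \ref{main}). Our example is not even complemented in $B(H)$ as a Banach
space. The construction is based on certain increasing families of $\aleph_1$
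type I factors, which we call Suslin towers. These exist under Jensen's
principle $\diamondsuit$ (Theorem \ref{existence}). A completely bounded map
into the union of a Suslin tower is determined by its restriction to a separable
subalgebra, in such a way that a decomposition of the restriction extends with
no increase in norm (Theorem \ref{decomposition}). On the other hand, the union
carries an uncountable system of linear inequalities which is finitely solvable
but not solvable, and this rules out injectivity (Theorem \ref{uncomplemented}).
Finally, we pass to the bounded sections of a Boolean-valued Suslin tower. This
last step removes the hypothesis $\diamondsuit$, so that the main theorem uses
only the usual axioms of set theory.

Let us place this result among earlier work. Huruya \cite{Huruya86} proved the
converse of Wittstock's theorem for separable ranges, and the decomposition
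property of $C^*$-algebras was studied further by Smith and Williams \cite{SW}.
If one tests only the maps defined on $\ell^\infty_n$, $n\in\N$, then equality
of the decomposable and completely bounded norms characterizes the weak
expectation property. This is another theorem of Haagerup, for which we refer to
Pisier \cite{Pisier}. For von Neumann algebras, Okayasu \cite{Okayasu} has
recently shown that the single domain $\ell^\infty_3$ detects injectivity. By
contrast, our theorem says that for $C^*$-algebras all domains together do not
detect it. Two of our methods are borrowed. The construction in section 2 adapts
Jensen's construction of a Suslin tree \cite{Jensen}; see Akemann and Weaver
\cite{AW} for an earlier use of $\diamondsuit$ to build a transfinite chain of
$C^*$-algebras. The passage to bounded sections in section 6 is the method of
Boolean-valued analysis developed by Takeuti \cite{Takeuti} and Ozawa
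\cite{Ozawa}.

The rest of this section fixes notation and collects background. Our general
references are \cite{Paulsen} for completely bounded maps, \cite{Takesaki} for
von Neumann algebras, and \cite{Kunen} for set theory. Maps between
$C^*$-algebras are linear, and their domains need not be unital. We write
$\phi^{(n)}$ for the entrywise action of $\phi$ on $n\times n$ matrices. A
$C^*$-algebra is \textbf{monotone complete} if every non-empty, norm bounded,
upward directed set of self-adjoint elements has a least upper bound.

The \textbf{decomposable norm} $\|\phi\|_{\dec}$ of $\phi:A\to B$ is the infimum
of $\max\{\|\psi_1\|,\|\psi_2\|\}$ over all maps $\psi_1,\psi_2:A\to B$ for which
\begin{equation}\label{decmatrix}
a\mapsto\begin{bmatrix}\psi_1(a)&\phi(a)\\ \phi(a^*)^*&\psi_2(a)\end{bmatrix}
\end{equation}
is completely positive. One always has $\|\phi\|_{\cb}\le\|\phi\|_{\dec}$
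\cite{Haagerup}. We say that $B$ has the \textbf{isometric decomposition
property} if for every $C^*$-algebra $A$ and every completely bounded
$\phi:A\to B$ there are such maps with $\|\psi_1\|,\|\psi_2\|\le\|\phi\|_{\cb}$.
When $\phi$ is self-adjoint, the maps
$\phi_\pm=\frac14(\psi_1+\psi_2)\pm\frac12\phi$ then give Wittstock's
decomposition.

\begin{theorem}[Wittstock, Paulsen; see {\cite[Chapter 8]{Paulsen}}]\label{WP}
For every Hilbert space $H$, the algebra $B(H)$ has the isometric decomposition
property.
\end{theorem}

\begin{theorem}[Tomiyama, \cite{Tomiyama}]\label{Tom}
A projection of norm one from a $C^*$-algebra onto a $C^*$-subalgebra $B$ is a
positive $B$-bimodule map.
\end{theorem}

To measure positivity we use the gauge $\nu(x)=\|(\re x)_+\|$ of
\cite[Example 4.2]{Russell}. It is $1$-Lipschitz, it is preserved by injective
$*$-homomorphisms whether or not they are unital, and $\nu(pxp)\le\nu(x)$ for
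every projection $p$. The numerical radius is
$w(x)=\sup_{|\lambda|=1}\nu(\lambda x)$, and $w(x)\le\|x\|\le2w(x)$. For a
bounded map $F:A\to B$ we set
\[
w(F)=\sup_{\|a\|\le1}w(F(a)),\qquad
d_n(F)=\sup\{\nu(-F^{(n)}(b)): b\in M_n(A)_+,\ \|b\|\le1\}.
\]
Both quantities are norm continuous in $F$. Neither increases when $F$ is
replaced by a compression $pFp:a\mapsto pF(a)p$. A positive map $F$ is
completely positive if and only if $d_n(F)=0$ for all $n$.

\begin{lemma}\label{postest}
Let $F:A\to B$ be a bounded map into a unital $C^*$-algebra, and suppose that
$F(u_k)\to1$ for some sequence of positive contractions $u_k$. If $w(F)\le1$,
then $F$ is positive. If $\|F\|_{\cb}\le1$, then $F$ is completely positive.
\end{lemma}

\begin{proof}
Assume $w(F)\le1$. Let $f$ be the composition of $F$ with a state of $B$, and
let $u\in A^{**}$ be a weak$^*$ cluster point of $(u_k)$. Then $\|f\|\le1$ and
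$f(u)=1$. Since $u+\lambda(1-u)$ is a contraction when $|\lambda|=1$, we get
$f(1-u)=0$. Thus $f(1)=\|f\|$, and $f$ is positive. For the second statement,
apply the first to each $F^{(n)}$.
\end{proof}

For $f\in A^*$ and $a,b\in A^{**}$, we write $f(a\cdot b)$ for the functional
$x\mapsto f(axb)$. On bounded sets, $(a,b)\mapsto f(a\cdot b)$ is continuous from
the $\sigma$-strong$^*$ topology to the norm. We will use this together with
Kaplansky's density theorem. A closed subspace of $A^*$ which is invariant under
left and right multiplication by $A$ is the predual of $zA^{**}$ for a central
projection $z$ \cite[Theorem III.2.7]{Takesaki}.

\section{Suslin towers}

This section introduces the algebras that we will study and shows that they
exist under $\diamondsuit$.

\begin{definition}
A \textbf{tower} is an increasing family $(R_\alpha)_{\alpha<\omega_1}$ of von
Neumann algebras $R_\alpha=B(H_\alpha)$, where each $H_\alpha$ is separable and
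infinite-dimensional and the inclusions are unital and normal, such that the
following hold.
\begin{enumerate}
\item $R_\alpha'\cap R_{\alpha+1}\cong M_2$ for every $\alpha$.
\item $\bigcup_{\beta<\alpha}R_\beta$ is weak$^*$ dense in $R_\alpha$ for every
limit ordinal $\alpha$.
\end{enumerate}
\end{definition}

Every countable subset of the union $R=\bigcup_\alpha R_\alpha$ lies in some
$R_\alpha$. Hence $R$ is a unital $C^*$-algebra, and each separable subspace of
$R$ lies in some $R_\alpha$. For $\alpha\le\gamma$ we write
$H_\gamma=H_\alpha\otimes H_{\alpha\gamma}$, with $R_\alpha$ acting on the first
factor, and we set
\[
R^\alpha=R_\alpha'\cap R=\bigcup_{\gamma\ge\alpha}B(H_{\alpha\gamma}).
\]
For $\mu\in(R_\alpha)_*$, the slice maps
$\mu\otimes\id:R_\gamma\to B(H_{\alpha\gamma})$ fit together to give a map
$L_\mu:R\to R^\alpha$ with $\|L_\mu\|_{\cb}\le\|\mu\|$. For each fixed $\alpha$,
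these maps separate the points of $R$.

Let $P_\alpha$ be the set of rank one projections in $B(H_\alpha)$. Put
$P=\bigcup_\alpha P_\alpha$ and $P_{<\alpha}=\bigcup_{\beta<\alpha}P_\beta$. Let
$P^\alpha$ be the set of rank one projections of the algebras
$B(H_{\alpha\gamma})$, $\gamma\ge\alpha$. For $p\in P_\alpha$, let $\tau_p$ be
the associated vector state of $R_\alpha$, and write $L_p$ for $L_{\tau_p}$. Then
$pxp=pL_p(x)$ for $x\in R$. The map $y\mapsto py$ is a $*$-isomorphism of
$R^\alpha$ onto $pRp$, and it carries $P^\alpha$ onto $\{q\in P:q\le p\}$. Also,
$p$ has infinite rank on $H_{\alpha+\omega}$, so $p=ss^*$ for an isometry
$s\in R$.

We call $D\subset P$ \textbf{dense} if for every $p\in P$ there is $q\in D$ with
$q\le p$.

\begin{definition}\label{suslin}
A tower is a \textbf{Suslin tower} if it has the following property. Suppose we
are given a function $\ell:\omega_1\to\omega_1$ and, for each $\beta<\omega_1$, a
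countable family $\D_\beta$ of dense subsets of $P$. Then there are a limit
ordinal $\alpha<\omega_1$ and $t\in P_\alpha$ such that, for every
$\beta<\alpha$, we have $\ell(\beta)<\alpha$ and each $D\in\D_\beta$ contains
some $p\in P_{<\alpha}$ with $t\le p$.
\end{definition}

We use $\diamondsuit$ in the following standard form: there are sets
$Z_\alpha\subset\alpha^4$ such that, for every $Z\subset\omega_1^4$, the set
$\{\alpha:Z\cap\alpha^4=Z_\alpha\}$ meets every closed unbounded subset of
$\omega_1$. Here the powers are Cartesian. This principle implies the continuum
hypothesis \cite[Section II.7]{Kunen}.

\begin{theorem}\label{existence}
Assume $\diamondsuit$. Then there is a Suslin tower.
\end{theorem}

\begin{proof}
We construct $R_\alpha$ by recursion. As soon as $R_\alpha$ is defined we fix a
surjection $r_\alpha:\omega_1\to P_\alpha$, using the continuum hypothesis. Let
$R_0=B(\ell^2)$ and $R_{\alpha+1}=R_\alpha\otimes M_2$.

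Let $\alpha$ be a limit ordinal. By an $\alpha$-chain we mean a decreasing
sequence of projections $p_j\in P_{\alpha_j}$, where $\alpha_j$ increases
strictly to $\alpha$. Such sequences clearly exist. If some $\alpha$-chain meets
all of the sets
\begin{equation}\label{guess}
\{r_\xi(\eta):(\beta,k,\xi,\eta)\in Z_\alpha\}\qquad(\beta<\alpha,\ k<\omega),
\end{equation}
choose one which does. Otherwise choose any $\alpha$-chain. Pick unit vectors
$\Omega_j\in p_jH_{\alpha_j}$, so that $\Omega_{j+1}=\Omega_j\otimes\zeta_j$ for
unit vectors $\zeta_j$. Let $H_\alpha$ be the inductive limit of the spaces
$H_{\alpha_j}$ under the isometries $v\mapsto v\otimes\zeta_j$. The algebras
$R_\beta$, $\beta<\alpha$, act compatibly on $H_\alpha$ by unital, normal, and
hence faithful representations. We identify them with their images in
$R_\alpha=B(H_\alpha)$. The vectors $\Omega_j$ define a single vector
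$\Omega\in H_\alpha$, which is cyclic for $\bigcup_{\beta<\alpha}R_\beta$. Since
$p_jH_{\alpha_j}=\C\Omega$, the projections $p_j$ decrease strongly to the
projection $t_\alpha$ onto $\C\Omega$. A von Neumann algebra containing the rank
one projection onto a cyclic vector is all of $B(H_\alpha)$. So we have
constructed a tower.

Now let $\ell$ and $\D_\beta=\{D_{\beta k}:k<\omega\}$ be given, and set
\[
Z=\{(\beta,k,\xi,\eta):k<\omega,\ r_\xi(\eta)\in D_{\beta k}\}.
\]
For each $(\beta,k,\xi,\eta,\theta)$, density allows us to choose $(\xi',\eta')$
with $\xi'>\theta$, $r_{\xi'}(\eta')\in D_{\beta k}$ and
$r_{\xi'}(\eta')\le r_\xi(\eta)$. The limit ordinals which are closed under these
choices and under $\ell$ form a closed unbounded set. Take $\alpha$ in this set
with $Z\cap\alpha^4=Z_\alpha$. By listing the countably many pairs $(\beta,k)$
with $\beta<\alpha$ and applying the choices successively, we obtain an
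$\alpha$-chain which meets all the sets \eqref{guess}. Hence the chain used at
stage $\alpha$ meets them all. The set \eqref{guess} is contained in
$D_{\beta k}$, so $t=t_\alpha$ is as required.
\end{proof}

\section{Bounded maps into a Suslin tower}

Throughout sections 3, 4 and 5, $R$ denotes the union of a Suslin tower. Our
first aim is to show that the slices of a bounded map into $R$ are controlled by
a separable subalgebra of its domain.

Suppose that $\phi:A\to R$ is bounded, that $A_0\subset A$ is a
$C^*$-subalgebra, and that $\phi(A_0)\subset R_\alpha$. Let $\F_0$ be the linear
span of the maps
\[
A\to R^\alpha,\quad c\mapsto L_\mu(\phi(acb))\qquad
(\mu\in(R_\alpha)_*,\ a,b\in A_0\cup\{1\}),
\]
and let $\F$ be the closure of $\F_0$ in the operator norm. Every $F\in\F$ is
scalar valued on $A_0$, and we regard $F|_{A_0}$ as an element of $A_0^*$.

\begin{proposition}\label{reflection}
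Let $A$ be a $C^*$-algebra, $C\subset A$ a $C^*$-subalgebra, $S\subset A$ a
countable set, $\alpha_0<\omega_1$, and $\phi:A\to R$ a bounded map. Then there
are $\alpha>\alpha_0$ and a separable $C^*$-subalgebra $A_0\supset S$ with
$\phi(A_0)\subset R_\alpha$ such that every $F\in\F$ satisfies the following.
\begin{enumerate}
\item $w(F)=\|F|_{A_0}\|$ and $w(F|_C)=\|F|_{C\cap A_0}\|$.
\item $d_n(qFq)=d_n(F)$ for all $n$ and all $q\in P^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an increasing family of countable, strongly dense sets
$X_\beta\subset R_\beta$. We recursively choose an increasing family of countable
sets $S_\beta\subset A$ containing $S$, each closed under adjoints, products and
$(\mathbb Q+i\mathbb Q)$-linear combinations. Given $S_\beta$, let $\G_\beta$ be
the countable set of maps of the form
\[
G(c)=\sum_{i=1}^m x_i^*\phi(a_icb_i)y_i\qquad
(x_i,y_i\in X_\beta,\ a_i,b_i\in S_\beta\cup\{1\}).
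\]
For each $G\in\G_\beta$ and $E\in\{A,C\}$, we require $S_{\beta+1}$ to contain a
set of contractions in $E$ whose image under $G$ is a weak$^*$ dense subset of
\[
\{G(a):a\in E,\ \|a\|\le1\}\cap R_\beta .
\]
This is possible because bounded subsets of $R_\beta$ are weak$^*$ separable.
Choose $\ell(\beta)\ge\alpha_0$ with $\phi(S_\beta)\subset R_{\ell(\beta)}$.

For $G\in\G_\beta$, $E\in\{A,C\}$ and $k\ge1$, let $D(G,E,k)$ consist of those
$p\in P_\xi$, $\xi<\omega_1$, for which there is a contraction $a\in E$ with
\begin{equation}\label{witness}
G(a)\in R_\xi,\qquad |\tau_p(G(a))|>w(pGp|_E)-1/k .
\end{equation}
This set is dense. Indeed, given $p_0\in P$, choose a contraction $a\in E$ with
$w(p_0G(a)p_0)>w(p_0Gp_0|_E)-1/k$, and choose $\xi$ with $p_0,G(a)\in R_\xi$.
Some unit vector $v\in p_0H_\xi$ satisfies
$|\ip{G(a)v}{v}|>w(p_0Gp_0|_E)-1/k$, and the projection onto $\C v$ belongs to
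$D(G,E,k)$. The set
\[
D'(G,n,k)=\{p\in P: d_n(qGq)>d_n(pGp)-1/k\text{ for all }q\in P,\ q\le p\}
\]
is also dense: given $p_0$, choose $p\le p_0$ for which $d_n(pGp)$ exceeds its
infimum over all such $p$ by less than $1/k$.

Let $\D_\beta$ consist of all these sets for $G\in\G_\beta$, and let $\alpha$ and
$t$ be given by Definition \ref{suslin}. Let $A_0$ be the closure of
$\bigcup_{\beta<\alpha}S_\beta$. Then $\phi(A_0)\subset R_\alpha$. Let $\Omega$
be a unit vector in $tH_\alpha$. For $x,y\in R_\alpha$, the map
$L_t(x^*\cdot y)$ is the slice by the functional
$\ip{\,\cdot\,y\Omega}{x\Omega}$. Since $\bigcup_{\beta<\alpha}X_\beta\Omega$ is
dense in $H_\alpha$, the maps $L_tG$ with $G\in\bigcup_{\beta<\alpha}\G_\beta$
form a norm dense subset of $\F$. Both assertions pass to norm limits, so we may
assume that $F=L_tG$ with $G\in\G_\beta$ and $\beta<\alpha$.

Given $E$ and $k$, choose $\xi<\alpha$ and $p\in D(G,E,k)\cap P_\xi$ with
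$t\le p$, and let $a$ satisfy \eqref{witness}. The sets $\G_\beta$ increase, so
we may assume $\beta\ge\xi$. The state $\tau_t$ is normal on $R_\beta$ and agrees
with $\tau_p$ on $R_\xi$. Hence there is a contraction $a'\in E\cap S_{\beta+1}$
with
\[
|F(a')|=|\tau_t(G(a'))|>w(pGp|_E)-1/k\ge w(tGt|_E)-1/k=w(F|_E)-1/k .
\]
This proves (1). Next choose $p\in D'(G,n,k)$ with $t\le p$. For $q\in P^\alpha$
we have $tq\in P$ and $tq\le p$, so
\[
d_n(qFq)=d_n(tqGtq)>d_n(pGp)-1/k\ge d_n(tGt)-1/k=d_n(F)-1/k .
\]
This proves (2).
\end{proof}

When no subalgebra $C$ is mentioned we take $C=A$. We will use the proposition
in the following form.

\begin{corollary}\label{J}
In the situation of Proposition \ref{reflection}, there are a central projection
$z\in A_0^{**}$, a normal map $\phi_0$ from $N=zA_0^{**}$ to $R_\alpha$, and a
linear bijection $J:N_*\to\F$ with the following properties.
\begin{enumerate}
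\item $(Jf)|_{A_0}=f$ and $w(Jf)=\|f\|$.
\item $J(f(a\cdot b))=(Jf)(a\cdot b)$ for $a,b\in A_0\cup\{1\}$.
\item $\phi_0(za)=\phi(a)$ for $a\in A_0$, and $J(\mu\circ\phi_0)=L_\mu\phi$ for
$\mu\in(R_\alpha)_*$.
\item $J\rho$ is a positive map for every normal state $\rho$ of $N$.
\end{enumerate}
If $\phi$ is positive, then so is $\phi_0$.
\end{corollary}

\begin{proof}
Restriction to $A_0$ is an isometry from the Banach space $(\F,w)$ into $A_0^*$.
Its range is a closed two-sided invariant subspace, so it equals $N_*$ for some
$z$. Let $J$ be its inverse. Then (1) and (2) hold. Let
$\bar\phi:A_0^{**}\to R_\alpha$ be the normal extension of $\phi|_{A_0}$. For
each $\mu$, the functional $\mu\circ\bar\phi=(L_\mu\phi)|_{A_0}$ lies in $N_*$.
So $\bar\phi$ vanishes on $(1-z)A_0^{**}$, and $\phi_0=\bar\phi|_N$ satisfies (3)
and the last assertion. For (4), apply Lemma \ref{postest} with an approximate
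unit of $A_0$.
\end{proof}

We also obtain an analogue of the countable chain condition of a Suslin tree.

\begin{corollary}\label{ccc}
If $(b_i)_{i\in I}$ is a family of positive elements of $R$ whose finite sums are
uniformly bounded, then only countably many $b_i$ are non-zero. Moreover, $R$ is
monotone complete and simple.
\end{corollary}

\begin{proof}
Apply Proposition \ref{reflection} to the bounded map $\phi:c_0(I)\to R$ with
$\phi(\delta_i)=b_i$. The algebra $A_0$ is supported on a countable set $I_0$.
Let $i\notin I_0$ and $F=L_\mu\phi$. If $a\in A_0$ is a contraction and
$|\lambda|=1$, then $a+\lambda\delta_i$ is a contraction. Hence
\[
|F(a)|+w(F(\delta_i))\le w(F)=\|F|_{A_0}\| .
\]
Taking the supremum over $a$ gives $L_\mu(b_i)=0$. As $\mu$ is arbitrary,
$b_i=0$.

A bounded increasing sequence in $R$ lies in some $R_\alpha$, and by normality
its strong limit there is its supremum in $R$. Let $\mathcal S$ be a bounded
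upward directed set, and let $\mathcal S'$ be the set of suprema of increasing
sequences in $\mathcal S$. Every countable subset of $\mathcal S'$ has an upper
bound in $\mathcal S'$. If $\mathcal S'$ had no largest element, it would contain
a strictly increasing family $(x_\beta)_{\beta<\omega_1}$, and the differences
$x_{\beta+1}-x_\beta$ would contradict the first assertion. The largest element
of $\mathcal S'$ is the supremum of $\mathcal S$.

Finally, a non-zero ideal of $R$ has non-zero intersection with some $R_\alpha$.
It therefore contains a projection $ss^*\in P_\alpha$ with $s^*s=1$, and so it
contains $1$.
\end{proof}

\section{Decomposition of completely bounded maps}

We now prove that $R$ has the isometric decomposition property. The main step is
to show that the positive maps $J\rho$ of Corollary \ref{J} are completely
positive when $\phi$ is completely bounded. This requires two lemmas on von
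Neumann algebras.

We identify $c\in M_m(N)_*$ with the array $(c_{ij})$ in $N_*$ for which
$c([x_{ij}])=\sum_{i,j}c_{ij}(x_{ij})$, and we write $|c|$ for the positive
functional in the polar decomposition of $c$.

\begin{lemma}\label{central}
Let $N$ be a weak$^*$ closed $*$-subalgebra of a von Neumann algebra $X$,
possibly with a different unit. Let $T:N_*\to X_*$ be a bounded linear map such
that $T(f(a\cdot b))=(Tf)(a\cdot b)$ for $a,b\in N$. Define
$T_m:M_m(N)_*\to M_m(X)_*$ by $T_mc=(Tc_{ij})$. Then there is a positive central
element $g\in N$ with $\|g\|\le\|T\|$ such that
\[
\|T_mc\|=|c|(g\otimes I_m)\qquad(m\ge1,\ c\in M_m(N)_*).
\]
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2\in N_*$ be positive and let $\sigma=\sigma_1+\sigma_2$.
Put $N$ in standard form \cite{HaagerupSF}, with conjugation $\mathcal J$, and
let $\xi_1,\xi_2,\xi$ be the vectors in the positive cone which represent these
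functionals. Since they are fixed by $\mathcal J$ and
$N'=\mathcal JN\mathcal J$, we have $\|y\xi_1\|^2+\|y\xi_2\|^2=\|y\xi\|^2$ for
$y\in N'$. Define $x_i$ by $x_iy\xi=y\xi_i$ for $y\in N'$, and $x_i=0$ on
$(N'\xi)^\perp$. Then $x_i\in N$, $x_1^*x_1+x_2^*x_2\le1$, and
$\sigma_i=\sigma(x_i^*\cdot x_i)$. For contractions $b_1,b_2\in X$ it follows
that
\[
|(T\sigma_1)(b_1)+(T\sigma_2)(b_2)|
=|(T\sigma)(x_1^*b_1x_1+x_2^*b_2x_2)|\le\|T\sigma\| .
\]
Hence $\|T\sigma_1\|+\|T\sigma_2\|=\|T\sigma\|$. So $\sigma\mapsto\|T\sigma\|$
extends from the positive cone to a bounded positive linear functional on $N_*$.
That is, $\|T\sigma\|=\sigma(g)$ for some $g\in N$ with $0\le g\le\|T\|$. For a
unitary $u\in N$ we have $\|T(\sigma(u^*\cdot u))\|\le\|T\sigma\|$, and by
symmetry equality holds. Therefore $g$ is central. For any $f\in N_*$, each of
$f$ and $|f|$ is obtained from the other by multiplication with a partial
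isometry. So $\|Tf\|=\|T|f|\|=|f|(g)$.

The map $T_m$ satisfies the same hypotheses over $M_m(N)$. It therefore yields a
central element $g_m\otimes I_m$. Testing on positive functionals supported in
the $(1,1)$ entry shows that $g_m=g$.
\end{proof}

The next lemma rests on the usual fourth moment estimate for random signs. We
write $\E$ for the average over $s\in\{-1,1\}^m$.

\begin{lemma}\label{signs}
Let $N$ be a von Neumann algebra, $\Phi:N\to B(H)$ a positive map, and
$v_1,\dots,v_m\in H$. Put $\sigma(x)=\sum_i\ip{\Phi(x)v_i}{v_i}$ and
$v_s=\sum_is_iv_i$. Then for any family $(h_s)$ of self-adjoint central elements
of $N$,
\[
\E\ip{\Phi(h_s)v_s}{v_s}\le(3\sigma(1))^{1/2}\,(\E\,\sigma(h_s^2))^{1/2}.
\]
\end{lemma}

\begin{proof}
By norm approximation we may assume that $h_s=\sum_j\lambda_{sj}z_j$, where
$\lambda_{sj}$ are real and $z_1,\dots,z_r$ are central projections with sum $1$.
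Put $f_j(s)=\ip{\Phi(z_j)v_s}{v_s}$. For fixed $j$, the real matrix
$a_{il}=\re\ip{\Phi(z_j)v_i}{v_l}$ is positive semidefinite with trace
$\sigma(z_j)$, and $f_j(s)=\sum_{i,l}s_is_la_{il}$. Hence
\[
\E f_j^2=\sigma(z_j)^2+2\sum_{i\ne l}a_{il}^2\le3\sigma(z_j)^2 .
\]
We may discard those $j$ with $\sigma(z_j)=0$. The Cauchy--Schwarz inequality
then gives
\[
\E\sum_j\lambda_{sj}f_j(s)\le
\Big(\E\sum_j\lambda_{sj}^2\sigma(z_j)\Big)^{1/2}
\Big(\sum_j\frac{\E f_j^2}{\sigma(z_j)}\Big)^{1/2},
\]
and the lemma follows.
\end{proof}

The following proposition says that a completely bounded positive map cannot
fail to be $n$-positive uniformly on all corners. If it did, we could enlarge its
completely bounded norm by tensoring an almost norming vector with a vector from
a higher level of the tower.

\begin{proposition}\label{rigidity}
Let $\phi:A\to R$ be positive and completely bounded, let $t\in P$, and let
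$n\ge1$. Then $\inf\{d_n(q\phi q):q\in P,\ q\le t\}=0$.
\end{proposition}

\begin{proof}
We may replace $\phi$ by $t\phi t$. Suppose that $d_n(q\phi q)>\delta>0$ for all
$q\in P$ with $q\le t$. Put $\Lambda=\|\phi\|_{\cb}$ and let
$0<\varepsilon<\Lambda$. Since $\phi$ is self-adjoint, there is a self-adjoint
contraction $a\in M_m(A)$, for some $m$, with
$\|\phi^{(m)}(a)\|>\Lambda-\varepsilon$. Apply Corollary \ref{J}, arranging that
$A_0$ contains the entries of $a$ and that $t\in R_\alpha$. Choose a unit vector
$v=(v_1,\dots,v_m)\in(tH_\alpha)^m$ with
$|\ip{\phi^{(m)}(a)v}{v}|>\Lambda-\varepsilon$. Define $c\in M_m(N)_*$ and
$\sigma\in N_*$ by
\[
c(x)=\ip{\phi_0^{(m)}(x)v}{v},\qquad
\sigma(x)=c(x\otimes I_m)=\sum_i\ip{\phi_0(x)v_i}{v_i}.
\]
Then $\|c\|>\Lambda-\varepsilon$, and $\sigma$ is positive with
$\sigma(1)\le\Lambda$.

We claim that for every $\zeta\in tH_\alpha$ there is a central $h\in N$ with
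\begin{equation}\label{claim}
0\le h\le2n,\qquad \ip{\phi_0(h)\zeta}{\zeta}\ge\delta\|\zeta\|^2,\qquad
\sigma(h)\le\varepsilon .
\end{equation}
We may assume that $\|\zeta\|=1$. Let $q\in P_\alpha$ be the projection onto
$\C\zeta$, and let $\rho=\tau_q\circ\phi_0$. Then $J\rho=L_q\phi$, so
$d_n(J\rho)=d_n(q\phi q)>\delta$. Choose a positive contraction $b\in M_n(A)$
with $\nu(-(J\rho)^{(n)}(b))>\delta$. Let $A_1$ be the $C^*$-algebra generated by
$A_0$ and the entries of $b$, and choose $\gamma\ge\alpha$ with
$\phi(A_1)\subset R_\gamma$. Every map in $\F$ sends $A_1$ into
$B(H_{\alpha\gamma})$. Choose a unit vector $y\in H_{\alpha\gamma}^n$ with
$\ip{(J\rho)^{(n)}(b)y}{y}<-\delta$, and define
\[
T:N_*\to M_n(A_1)^*,\qquad (Tf)(x)=\ip{(Jf)^{(n)}(x)y}{y}.
\]
Since $\|Jf\|\le2\|f\|$, we have $\|T\|\le2n$. Embed $A_0$ in $M_n(A_1)$ by
$x\mapsto x\otimes I_n$, so that $N\subset A_0^{**}\subset M_n(A_1)^{**}$. By
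Corollary \ref{J}(2), $T(f(x\cdot x'))=(Tf)(x\cdot x')$ for $x,x'\in A_0$. By
Kaplansky's theorem the same holds for $x,x'\in N$. Let $g$ be given by Lemma
\ref{central}. Since $Tf$ extends $f$, we have $\|Tf\|\ge\|f\|$, and so $g\ge1$
in $N$. Put $h=g-1$. Then $0\le h\le 2n$.

Let $(u_k)$ be an approximate unit of $A_0$. Each $u_k\otimes I_n-b$ is a
contraction, so
\[
\rho(g)=\|T\rho\|\ge\lim_k\,(T\rho)(u_k\otimes I_n-b)\ge\rho(1)+\delta .
\]
Thus $\rho(h)\ge\delta$. Next, by Corollary \ref{J}(3), $Jc_{ij}$ is the slice of
$\phi$ by the functional $\ip{\,\cdot\,v_j}{v_i}$. It follows that
\[
(T_mc)(x)=\ip{\phi^{(mn)}(x)(v\otimes y)}{v\otimes y}\qquad(x\in M_m(M_n(A_1))),
\]
where $v\otimes y=(v_i\otimes y_k)_{i,k}$ is a unit vector in $H_\gamma^{mn}$.
Since $h$ is positive and central, $|c(h\otimes I_m)|\le|c|(h\otimes I_m)$.
Therefore
\[
\Lambda\ge\|T_mc\|=\|c\|+|c|(h\otimes I_m)\ge\Lambda-\varepsilon+\sigma(h).
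\]
This proves the claim.

Now apply \eqref{claim} to each of the vectors $v_s=\sum_is_iv_i$, obtaining
central elements $h_s$. They satisfy $\sigma(h_s^2)\le2n\varepsilon$. By Lemma
\ref{signs},
\[
\delta=\delta\,\E\|v_s\|^2\le\E\ip{\phi_0(h_s)v_s}{v_s}
\le(6n\Lambda\varepsilon)^{1/2}.
\]
For small $\varepsilon$ this is a contradiction.
\end{proof}

\begin{corollary}\label{Jcp}
In Corollary \ref{J}, suppose that $\phi$ is completely bounded. Then $J\rho$ is
completely positive for every normal state $\rho$ of $N$.
\end{corollary}

\begin{proof}
Let $f\in N_*$ and let $x\in N$ be a contraction. By Kaplansky's theorem,
$J(f(x\,\cdot))$ is a norm limit of maps $(Jf)(a\,\cdot)$ with $a$ a contraction
in $A_0$. Hence $\|J(f(x\,\cdot))\|_{\cb}\le\|Jf\|_{\cb}$. By polar
decomposition, $\|Jf\|_{\cb}=\|J|f|\|_{\cb}$.

Suppose first that $\|f\|=1$ and $Jf\in\F_0$. Then $Jf$ is completely bounded, so
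$F=J|f|$ is positive and completely bounded. Fix $t\in P_\alpha$. Proposition
\ref{rigidity}, applied to the map $a\mapsto tF(a)$, gives
$\inf_{q\in P^\alpha}d_n(qFq)=0$ for every $n$. By Proposition
\ref{reflection}(2), $d_n(F)=0$. So $F$ is completely positive, and
\[
\|Jf\|_{\cb}=\|F\|_{\cb}=\sup\{\|F(u)\|:u\in A_+,\ \|u\|\le1\}\le w(F)=1 .
\]
Since $\F_0$ is dense in $\F$, we conclude that $\|Jf\|_{\cb}\le\|f\|$ for all
$f\in N_*$. The statement now follows from Lemma \ref{postest}, applied with an
approximate unit of $A_0$.
\end{proof}

The maps $J\rho$ can now be assembled into a single completely positive map.

\begin{lemma}\label{Theta}
In Corollary \ref{J}, suppose that $\phi$ is completely bounded. Let $A_1$ be a
$C^*$-algebra with $A_0\subset A_1\subset A$ and $\phi(A_1)\subset R_\gamma$,
where $\gamma\ge\alpha$. Then there is a completely positive contraction
$\Theta:A_1\to N\,\overline\otimes\,B(H_{\alpha\gamma})$ such that
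$(f\otimes\id)\circ\Theta=(Jf)|_{A_1}$ for all $f\in N_*$.
\end{lemma}

\begin{proof}
For $c\in A_1$ and $\zeta,\zeta'\in H_{\alpha\gamma}$, define
$\theta_{\zeta\zeta'}(c)\in N=(N_*)^*$ by
\[
f(\theta_{\zeta\zeta'}(c))=\ip{(Jf)(c)\zeta}{\zeta'}\qquad(f\in N_*).
\]
Represent $N$ faithfully and normally on a direct sum $K=\bigoplus_iK_i$ of
cyclic subspaces, with cyclic unit vectors $\xi_i$ and vector states $\rho_i$.
Let $A_0$ act on $K$ through $a\mapsto za$. By Corollary \ref{Jcp} and
Stinespring's theorem, $(J\rho_i)|_{A_1}=W_i^*\pi_i(\cdot)W_i$ for a
representation $\pi_i$ of $A_1$ and an operator $W_i$ defined on
$H_{\alpha\gamma}$. Since $J\rho_i=\rho_i(\cdot)1$ on $A_0$, the formula
\[
U_i(a\xi_i\otimes\zeta)=\pi_i(a)W_i\zeta\qquad(a\in A_0)
\]
defines an isometry on $K_i\otimes H_{\alpha\gamma}$. Put
$\Theta=\bigoplus_iU_i^*\pi_i(\cdot)U_i$, a completely positive contraction into
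$B(K\otimes H_{\alpha\gamma})$. For $a,b\in A_0$, Corollary \ref{J}(2) gives
\[
\ip{\Theta(c)(a\xi_i\otimes\zeta)}{b\xi_i\otimes\zeta'}
=\ip{(J\rho_i)(b^*ca)\zeta}{\zeta'}
=\ip{\theta_{\zeta\zeta'}(c)a\xi_i}{b\xi_i}.
\]
So the slice of $\Theta(c)$ by the functional $\ip{\,\cdot\,\zeta}{\zeta'}$ is
$\theta_{\zeta\zeta'}(c)$, which lies in $N$. Hence
$\Theta(c)\in N\,\overline\otimes\,B(H_{\alpha\gamma})$, and
$(f\otimes\id)(\Theta(c))=(Jf)(c)$ by the definition of $\theta_{\zeta\zeta'}$.
\end{proof}

\begin{theorem}\label{decomposition}
The union $R$ of a Suslin tower has the isometric decomposition property.
\end{theorem}

\begin{proof}
Let $\phi:A\to R$ be completely bounded, and apply Corollary \ref{J}. Apply
Theorem \ref{WP} to $\phi|_{A_0}:A_0\to B(H_\alpha)$, extend the resulting map
\eqref{decmatrix} normally to $A_0^{**}$, and restrict it to $N$. This gives a
normal completely positive map $\chi=[\chi_{ij}]:N\to M_2(R_\alpha)$ with
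$\chi_{12}=\phi_0$ and $\|\chi_{11}\|,\|\chi_{22}\|\le\|\phi\|_{\cb}$.

Let $A_1\subset A$ be any separable $C^*$-subalgebra containing $A_0$. Choose
$\gamma$ and $\Theta$ as in Lemma \ref{Theta}, and define
\[
\psi_{ij}=(\chi_{ij}\otimes\id)\circ\Theta:
A_1\to R_\alpha\,\overline\otimes\,B(H_{\alpha\gamma})=R_\gamma .
\]
Then $[\psi_{ij}]$ is completely positive and
$\|\psi_{ii}\|\le\|\phi\|_{\cb}$. Moreover,
\[
L_\mu(\psi_{ij}(c))=J(\mu\circ\chi_{ij})(c)\qquad(c\in A_1,\ \mu\in(R_\alpha)_*).
\]
The right side does not depend on $A_1$, $\gamma$ or $\Theta$, and the maps
$L_\mu$ separate points. So the maps obtained from different choices agree, and
together they define a completely positive map $[\psi_{ij}]:A\to M_2(R)$ with
$\|\psi_{ii}\|\le\|\phi\|_{\cb}$. Finally,
$L_\mu\psi_{12}=J(\mu\circ\phi_0)=L_\mu\phi$ for all $\mu$, so $\psi_{12}=\phi$.
\end{proof}

\section{Failure of injectivity}

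We will exhibit inequalities in $R$ which can be solved finitely many at a time,
while a simultaneous solution would contradict Corollary \ref{ccc}. Finite
solvability comes from the following lemma, whose point is that the constant
$1/3$ does not depend on $m$.

Let $K=\C^2$, and let $\tr$ be the normalized trace on $B(K)$. Given non-zero
separable Hilbert spaces $E_1,\dots,E_m$, put
\[
\HH=E_1\otimes K\otimes E_2\otimes K\otimes\dots\otimes E_m\otimes K .
\]
Write $\HH=X_k\otimes Y_k$, where $X_k$ is the product of the factors up to and
including $E_k$. Thus $Y_k$ begins with the $k$th copy of $K$, and on $B(Y_k)$ the
map $\tr\otimes\id$ will refer to this copy.

\begin{lemma}\label{separation}
For any vectors $e_k\in X_k$, $1\le k\le m$, there are operators
$V_k:\HH\to Y_k$ with $\sum_kV_k^*V_k\le1$ such that the operators
$\Gamma_k:y\mapsto V_k(e_k\otimes y)$ on $Y_k$ satisfy
\[
(\tr\otimes\id)(\Gamma_k)\ge\tfrac13\|e_k\|\,1 .
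\]
\end{lemma}

\begin{proof}
We first describe a way to combine solutions. Suppose that $\HH=L\otimes\HH'$,
and that $X_k=L\otimes X_k'$ for each index $k$ under consideration. Let $(g_i)$
be a countable family in $L$ with $\sum_ig_ig_i^*=1$, where $g_i^*$ denotes the
functional $\ip{\cdot}{g_i}$. Put $e_k^i=(g_i^*\otimes1)e_k$, so that
$\sum_i\|e_k^i\|^2=\|e_k\|^2$. Suppose that for each $i$ the operators
$V_k^i:\HH'\to Y_k$ solve the problem for the vectors $(e_k^i)_k$, with
associated operators $\Gamma_k^i$. Set $c_{ki}=\|e_k^i\|/\|e_k\|$, or $c_{ki}=0$
if $e_k=0$, and define
\begin{equation}\label{glue}
V_k=\sum_ic_{ki}V_k^i(g_i^*\otimes1).
\end{equation}
Since $\sum_ic_{ki}^2\le1$, the Cauchy--Schwarz inequality shows that the sum
converges strongly and that
\[
\sum_k\|V_kv\|^2\le\sum_i\sum_k\|V_k^i(g_i^*\otimes1)v\|^2
\le\sum_i\|(g_i^*\otimes1)v\|^2=\|v\|^2 .
\]
Also $\Gamma_k=\sum_ic_{ki}\Gamma_k^i$, with convergence in norm, and
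$\sum_ic_{ki}\|e_k^i\|=\|e_k\|$. So the operators \eqref{glue} solve the problem
for the vectors $e_k$.

Taking $L=E_1$ and $(g_i)$ an orthonormal basis, we see that for each $m$ it
suffices to treat the case $E_1=\C$. We now argue by induction on $m$. If $m=1$,
then $e_1$ is a scalar, and we take $V_1=\lambda1$ with $|\lambda|=1$ and
$\lambda e_1=|e_1|$.

Let $m>1$ and $E_1=\C$, so that $\HH=Y_1=K\otimes\HH'$. Let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and choose
$g_1,\dots,g_6\in K$ so that the operators $g_ig_i^*$ are the six operators
$\frac16(1\pm\sigma_j)$. Then $\sum_ig_ig_i^*=1$. For a density matrix
$\rho=\frac12(1+\sum_jr_j\sigma_j)$ we have the familiar identity
\begin{equation}\label{design}
\sum_{i=1}^6\ip{\rho g_i}{g_i}\,g_ig_i^*
=\frac1{18}\sum_{j=1}^3(1+r_j\sigma_j)=\frac{1+\rho}9\le\frac29 .
\end{equation}
Using the induction hypothesis, define $V_2,\dots,V_m$ by \eqref{glue} with $L=K$.
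Then $Q=\sum_{k\ge2}V_k^*V_k\le1$. Let $\kappa_1,\kappa_2$ be an orthonormal
basis of $K$. For $v\in\HH'$,
\[
V_k(\kappa_j\otimes v)=\sum_{i=1}^6c_{ki}\ip{\kappa_j}{g_i}V_k^iv .
\]
If $e_k\ne0$, then $c_{ki}^2=\ip{\rho_kg_i}{g_i}$, where $\rho_k$ is the reduced
density matrix of $e_k/\|e_k\|$ on the first copy of $K$. The squared norm of the
$2\times6$ matrix $[c_{ki}\ip{\kappa_j}{g_i}]_{j,i}$ equals
$\|\sum_ic_{ki}^2g_ig_i^*\|$, which is at most $2/9$ by \eqref{design}. Hence
\[
\sum_{j=1}^2\sum_{k\ge2}\|V_k(\kappa_j\otimes v)\|^2
\le\frac29\sum_{i=1}^6\sum_{k\ge2}\|V_k^iv\|^2\le\frac43\|v\|^2 .
\]
In other words, $(\tr\otimes\id)(Q)\le2/3$. Put $V_1=\lambda(1-Q)^{1/2}$, with
$\lambda$ as before. Then $\sum_kV_k^*V_k=1$ and
$\Gamma_1=|e_1|(1-Q)^{1/2}\ge|e_1|(1-Q)$. So
$(\tr\otimes\id)(\Gamma_1)\ge|e_1|/3$, which completes the induction.
\end{proof}

\begin{definition}
Let $B$ be a unital $C^*$-algebra. Suppose that we are given projections
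$p_\alpha\in B$ and self-adjoint unitaries $u_{\alpha j}\in B$ for
$\alpha<\omega_1$ and $0\le j\le3$. For $I\subset\omega_1$, a family
$(b_\alpha)_{\alpha\in I}$ of positive elements is \textbf{admissible} if all of
its finite sums are at most $1$ and
\[
\frac14\sum_{j=0}^3p_\alpha u_{\alpha j}b_\alpha u_{\alpha j}p_\alpha
\ge\frac19p_\alpha\qquad(\alpha\in I).
\]
We call $(p_\alpha,u_{\alpha j})$ an \textbf{obstruction} in $B$ if $B$ contains
an admissible family for every finite $I$, but none for $I=\omega_1$.
\end{definition}

\begin{lemma}\label{compactness}
Let $B\subset B(H)$ be a $C^*$-algebra containing $I_H$. If there is an
obstruction in $B$, then there is no positive projection of $B(H)$ onto $B$.
\end{lemma}

\begin{proof}
For each finite $I$ choose an admissible family, and extend it by zero to
$\omega_1$. This gives a net in a product of weak$^*$ compact balls of $B(H)$.
Any cluster point is an admissible family in $B(H)$ indexed by $\omega_1$. A
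positive projection onto $B$ is unital and so has norm one. By Theorem \ref{Tom}
it is a $B$-bimodule map, so it would carry this family to an admissible family
in $B$.
\end{proof}

\begin{proposition}\label{obstruction}
There is an obstruction in $R$.
\end{proposition}

\begin{proof}
Choose any $p_\alpha\in P_\alpha$, and let $u_{\alpha0},\dots,u_{\alpha3}$ be the
identity and the Pauli matrices in $R_\alpha'\cap R_{\alpha+1}\cong M_2$. The
members of an admissible family are non-zero. So by Corollary \ref{ccc} there is
no admissible family indexed by $\omega_1$.

Let $I=\{\alpha_1<\dots<\alpha_m\}$. Then $H_{\alpha_m+1}$ has the form $\HH$
considered above, with $X_k=H_{\alpha_k}$. Apply Lemma \ref{separation} to unit
vectors $e_k\in p_{\alpha_k}H_{\alpha_k}$, and put
$b_{\alpha_k}=V_k^*V_k\in R_{\alpha_m+1}$. These elements have sum at most $1$.
Averaging over conjugation by the identity and the Pauli matrices is the map
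$x\mapsto\tr(x)1$ on $M_2$. Hence, for $\alpha=\alpha_k$,
\[
\frac14\sum_jp_\alpha u_{\alpha j}b_\alpha u_{\alpha j}p_\alpha
=e_ke_k^*\otimes1_K\otimes(\tr\otimes\id)(\Gamma_k^*\Gamma_k).
\]
By the Schwarz inequality,
$(\tr\otimes\id)(\Gamma_k^*\Gamma_k)\ge((\tr\otimes\id)(\Gamma_k))^2\ge1/9$. So
the family is admissible.
\end{proof}

Thus $R$ is not injective. To exclude bounded projections as well, we show that
they could be replaced by positive ones. The extra generality in the next lemma
will be needed in section 6.

\begin{lemma}\label{boundedtopositive}
Let $A$ be a unital $C^*$-algebra, let $C$ be a $C^*$-subalgebra containing the
unit, and let $\pi:C\to R$ be a surjective $*$-homomorphism. If $\pi$ extends to
a bounded map $\phi:A\to R$, then it extends to a positive map $\Psi:A\to R$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{reflection} and Corollary \ref{J} to $\phi$ and $C$, with
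$1\in A_0$. Put $C_0=C\cap A_0$. Fix $t\in P_\alpha$ and let
$f=\tau_t\circ\phi_0$, so that $Jf=L_t\phi$. On $C_0$, the functional $f$ is the
state $\tau_t\circ\pi$. Hence $f$ restricts to a normal state on the weak$^*$
closure of $zC_0$, which is a von Neumann subalgebra of $N$. Extend this state to
a normal state $\rho$ of $N$. Then $J\rho-Jf$ vanishes on $C_0$. By Proposition
\ref{reflection}(1), it vanishes on $C$. So $J\rho$ is a positive map which
extends $L_t\pi$.

Choose an isometry $s\in R$ with $ss^*=t$, and choose $r\in C$ with $\pi(r)=s$.
Define a positive map by $\Psi(a)=s^*(J\rho)(rar^*)s$. For $x\in R$ we have
$s^*L_t(x)s=s^*txts=s^*xs$. Hence
$\Psi(c)=s^*L_t(s\pi(c)s^*)s=\pi(c)$ for $c\in C$.
\end{proof}

\begin{theorem}\label{uncomplemented}
Let $R$ be the union of a Suslin tower, faithfully represented on a Hilbert space
$H$. Then there is no bounded linear projection of $B(H)$ onto $R$.
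\end{theorem}

\begin{proof}
By cutting down to the range of the unit of $R$, we may assume that $I_H\in R$.
Lemma \ref{boundedtopositive}, with $C=R$ and $\pi=\id$, would turn a bounded
projection into a positive one. This is impossible by Lemma \ref{compactness} and
Proposition \ref{obstruction}.
\end{proof}

\section{An example in ZFC}

It remains to remove the hypothesis $\diamondsuit$. Let $\mathbb P$ be the set of
countable partial functions from $\omega_1$ to $\{0,1\}$, ordered by reverse
inclusion. We say that a statement is \textbf{forced} if every condition in
$\mathbb P$ forces it. We use the following facts from
\cite[Chapter VII]{Kunen}.
\begin{enumerate}
\item Every theorem of ZFC is forced, and so is $\diamondsuit$.
\item $\mathbb P$ adds no new countable sequences of ground model sets. In
particular, it preserves $\omega_1$ and $\C$.
\item (Maximal principle.) If $\exists x\,\varphi(x)$ is forced, then there is a
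name $\dot x$ for which $\varphi(\dot x)$ is forced.
\end{enumerate}
By (2), if $A$ is a $C^*$-algebra, then its canonical name $\check A$ is forced
to be a $C^*$-algebra, with the same matrix norms and positive cones.

By (1), (3) and Theorem \ref{existence}, there is a name $\dot R$ which is forced
to be the union of a Suslin tower. Consider the names $b$ such that, for some
real number $r$, it is forced that $b\in\dot R$ and $\|b\|\le r$. Identify two
such names when they are forced to be equal. The resulting classes form a set
$B$, the set of \textbf{bounded sections} of $\dot R$. By (3), the algebraic
operations of $\dot R$ induce operations on $B$. We give $b\in B$ the norm equal
to the least $r$ as above. The first lemma is standard in Boolean-valued analysis
\cite{Takeuti,Ozawa}, and we include its short proof.

\begin{lemma}\label{sections}
$B$ is a unital $C^*$-algebra. A matrix over $B$ is positive if and only if it is
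forced to be positive. There is a name $\dot\pi$ which is forced to be a
$*$-homomorphism of $\check B$ onto $\dot R$, such that $\dot\pi(\check b)=b$ is
forced for every $b\in B$.
\end{lemma}

\begin{proof}
The axioms of a unital normed $*$-algebra and the $C^*$-identity are inherited
from $\dot R$. Let $(b_k)$ be a sequence in $B$ with $\|b_k-b_l\|\le2^{-k}$ for
$l\ge k$. It is forced to converge in $\dot R$, and a name $b$ for its limit
satisfies $\|b_k-b\|\le2^{-k}$ in $B$. So $B$ is complete. A matrix $y^*y$ over
$B$ is forced to be positive. Conversely, if $x\in M_n(B)$ is forced to be
positive, then names for the entries of its square root give $y\in M_n(B)$ with
$x=y^*y$. Finally, choose a representative of each class and let $\dot\pi$ name
the function which evaluates these representatives. It is forced to be a
$*$-homomorphism. It is forced to be onto because each element of the unit ball
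of $\dot R$ has a name which is forced to lie in that ball.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
There is a unital monotone complete $C^*$-algebra $B$ with the following
properties.
\begin{enumerate}
\item $B$ has the isometric decomposition property. In particular,
$\|\phi\|_{\dec}=\|\phi\|_{\cb}$ for every completely bounded map $\phi$ from any
$C^*$-algebra into $B$.
\item If $B$ is faithfully represented on a Hilbert space $H$, then there is no
bounded linear projection of $B(H)$ onto $B$. In particular, $B$ is not
injective.
\end{enumerate}
Under $\diamondsuit$, there is such an algebra which is simple and has
cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorems \ref{existence}, \ref{decomposition} and
\ref{uncomplemented} and Corollary \ref{ccc}. For the rest, let $B$ be the
algebra of bounded sections of $\dot R$.

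Let $\mathcal S\subset B$ be a non-empty bounded upward directed set of
self-adjoint elements. Its image under $\dot\pi$ is forced to be bounded and
directed, so by Corollary \ref{ccc} there is a name for its supremum. By Lemma
\ref{sections}, this name is the supremum of $\mathcal S$ in $B$. So $B$ is
monotone complete.

Let $\phi:A\to B$ be completely bounded, and put $\Lambda=\|\phi\|_{\cb}$. It is
forced that $\dot\pi\circ\check\phi:\check A\to\dot R$ has completely bounded
norm at most $\Lambda$. By Theorem \ref{decomposition} and the maximal principle,
there are names $\dot\psi_1,\dot\psi_2$ for maps of norm at most $\Lambda$ which
make \eqref{decmatrix} completely positive for $\dot\pi\circ\check\phi$. For
$a\in A$, let $\psi_i(a)\in B$ be a name for $\dot\psi_i(\check a)$. Then
$\psi_i:A\to B$ is linear and $\|\psi_i\|\le\Lambda$. By Lemma \ref{sections},
the map \eqref{decmatrix} is completely positive. This proves (1).

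Next we find an obstruction in $B$. By Proposition \ref{obstruction}, there is a
name for an obstruction in $\dot R$. Since $\omega_1$ is preserved, names for its
terms give elements $p_\alpha,u_{\alpha j}\in B$ for $\alpha<\omega_1$. By Lemma
\ref{sections}, a family in $B$ is admissible if and only if it is forced to be
admissible in $\dot R$. Hence there is no admissible family in $B$ indexed by
$\omega_1$, while the maximal principle provides one for every finite index set.

Finally, suppose that $\Phi$ is a bounded projection of $B(H)$ onto $B$. As
before, we may assume $I_H\in B$. Put $A=B(H)$. It is forced that
$\dot\pi\circ\check\Phi$ is a bounded extension of $\dot\pi$ to the unital
$C^*$-algebra $\check A$. By Lemma \ref{boundedtopositive}, there is a name
$\dot\Psi$ for a positive extension, which is unital and hence contractive. For
$a\in A$, let $\Psi(a)\in B$ be a name for $\dot\Psi(\check a)$. Then
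$\Psi:B(H)\to B$ is a positive linear map with $\Psi(b)=b$ for $b\in B$. This
contradicts Lemma \ref{compactness} and proves (2).
\end{proof}

\section{Final remarks}

Two natural strengthenings of the hypothesis do not restore the converse of
Wittstock's theorem. First, each of our algebras contains two isometries whose
range projections sum to $1$, and so it is isomorphic to all of its matrix
algebras. Thus it does not help to require the isometric decomposition property
of every $M_n(B)$. Second, our algebras have the extension property for
completely bounded maps defined on separable operator spaces. Indeed, such a map
into $R$ takes its values in some $R_\alpha=B(H_\alpha)$, and this property
passes to the algebra of bounded sections exactly as in the proof of Theorem
\ref{main}(1).

The algebra constructed in section 6 has a large center, which contains the
Boolean completion of $\mathbb P$. We do not know whether ZFC alone provides a
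simple non-injective $C^*$-algebra with the isometric decomposition property.

\begin{thebibliography}{99}

\bibitem{AW} C. Akemann and N. Weaver, \emph{Consistency of a counterexample to
Naimark's problem}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 7522--7525.

\bibitem{HaagerupSF} U. Haagerup, \emph{The standard form of von Neumann
algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{Haagerup} U. Haagerup, \emph{Injectivity and decomposition of completely
bounded maps}, Operator algebras and their connections with topology and ergodic
theory, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{Huruya84} T. Huruya, \emph{Linear maps between certain nonseparable
$C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{92} (1984), 193--197.

\bibitem{Huruya85} T. Huruya, \emph{Decompositions of linear maps into
non-separable $C^*$-algebras}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985),
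645--655.

\bibitem{Huruya86} T. Huruya, \emph{Decompositions of completely bounded maps},
Acta Sci. Math. (Szeged) \textbf{50} (1986), 183--189.

\bibitem{Jensen} R. B. Jensen, \emph{The fine structure of the constructible
hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Kunen} K. Kunen, \emph{Set theory: an introduction to independence
proofs}, North-Holland, 1980.

\bibitem{Okayasu} R. Okayasu, \emph{A solution to Haagerup's problem on
decomposable maps}, arXiv:2610.41746.

\bibitem{Ozawa} M. Ozawa, \emph{Boolean valued interpretation of Banach space
theory and module structures of von Neumann algebras}, Nagoya Math. J.
\textbf{117} (1990), 1--36.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator
algebras}, Cambridge University Press, 2002.

\bibitem{Pisier} G. Pisier, \emph{On a characterization of the weak expectation
property (WEP)}, arXiv:1907.06224.

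\bibitem{Russell} T. B. Russell, \emph{Characterizations of ordered operator
spaces}, arXiv:1608.00939.

\bibitem{SW} R. R. Smith and D. P. Williams, \emph{The decomposition property for
$C^*$-algebras}, J. Operator Theory \textbf{16} (1986), 51--74.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras I}, Springer,
1979.

\bibitem{Takeuti} G. Takeuti, \emph{$C^*$-algebras and Boolean valued analysis},
Japan. J. Math. (N.S.) \textbf{9} (1983), 207--246.

\bibitem{Tomiyama} J. Tomiyama, \emph{On the projection of norm one in
$W^*$-algebras}, Proc. Japan Acad. \textbf{33} (1957), 608--612.

\bibitem{Wittstock} G. Wittstock, \emph{Ein operatorwertiger Hahn--Banach Satz},
J. Funct. Anal. \textbf{40} (1981), 127--150.

\end{thebibliography}

\end{document}
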